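\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}[1]{\mathbb{C}P^{#1}}
\newcommand{\Spin}[1]{\mathrm{Spin}(#1)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sq}{\mathrm{Sq}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{teA}{Theorem A}
\newtheorem{co}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{re}[co]{Remark}

\begin{document}

\title{Vertical vector fields of the octonionic Hopf fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ornea, Parton, Piccinni and Vuletescu that every vertical vector field of the octonionic Hopf fibration $S^{15}\to S^8$ vanishes somewhere. The proof uses one circle of symmetries of the fibration and one Adem relation. It needs neither Adams' theorem on vector fields on spheres nor the geometry of $\Spin{9}$.
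\end{abstract}

\maketitle

\section{Introduction}

The complex and quaternionic Hopf fibrations are principal bundles, and multiplication by an imaginary unit gives each of them a unit vector field along the fibers. The octonionic fibration $S^{15}\to S^8$ behaves differently, although its fiber $S^7$ is parallelizable. J.~Ucci showed that there is no Serre fibration $\CP{3}\to\CP{7}\to S^8$ (see~\cite{Ucci}), and B.~Loo and A.~Verjovsky ruled out subfibrations by circles (see~\cite{LV}).

Our subject is the main result on this fibration in the paper of L.~Ornea, M.~Parton, P.~Piccinni and V.~Vuletescu~\cite[Theorem~A]{OPPV}:

\begin{teA}
Every continuous vector field on $S^{15}$ tangent to the fibers of the octonionic Hopf fibration $S^{15}\to S^8$ vanishes at some point.
\end{teA}

The proof in~\cite{OPPV}, which is also the one in the survey~\cite[Theorem~6.1]{PP}, is a reduction. The nine involutions defining the $\Spin{9}$-structure of $\RR^{16}$ turn a nowhere zero vertical field into nine independent vector fields on $S^{15}$, and these are excluded by Adams' theorem~\cite{Adams}. The difficulty thus lies in the quoted theorem, whose proof goes through Stiefel manifolds, the real $K$-theory of stunted projective spaces and Adams operations. The earlier bound obtained with Steenrod squares in~\cite{SW} cannot replace it, since on $S^{15}$ that bound only excludes sixteen fields.

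We prove Theorem~A directly, with no result on vector fields on spheres. A nowhere zero vertical field would allow a full turn of $S^8$ to be extended to a loop of self-maps of the Cayley plane. This loop defines a complex with five cells, on which one Adem relation fails.

The ingredients are classical. Passing from a vertical field to a fiberwise homotopy between the identity and the antipodal map is a device used by I.~M.~James in his study of homotopy-symmetric sphere bundles (cf.~\cite{James}). Our circle of symmetries is a subgroup of the well known symmetry group of the fibration (cf.~\cite{GWZ}). The last step is J.~Adem's method for showing that composites of Hopf maps are essential (cf.~\cite{Adem} and~\cite[Section~4.L]{Hatcher}), and the relation we use is the one behind the standard proof that the stable composite $\eta\sigma$ is non-zero. What we add is the construction linking them, given in Section~\ref{sec:oct}. The structure theorems of~\cite{OPPV} on locally conformally parallel manifolds are a separate matter and are not treated here.

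\section{Preliminaries}\label{sec:prel}

Let $\OO$ denote the octonions, with inner product $\langle x,y\rangle=\mathrm{Re}(y\bar x)$. The Hopf map from $S^{15}\subset\OO^2$ to $S^8\subset\RR\times\OO$ is
\[
h(x,y)=\bigl(|x|^2-|y|^2,\;2y\bar x\bigr).
\]
Its fibers are the unit spheres of the \emph{octonionic lines}, the real $8$-dimensional subspaces $\{(x,mx)\mid x\in\OO\}$, for $m\in\OO$, and $\{0\}\times\OO$. We group the first two real coordinates of $\RR\times\OO$ into a complex one, so that $S^8\subset\CC\times\mathrm{Im}\,\OO$ and
\[
h(x,y)=\bigl(|x|^2-|y|^2+2i\langle x,y\rangle,\;y\bar x-x\bar y\bigr).
\]

For $t\in\RR$ and $z\in S^1\subset\CC$, consider the following rotations of $S^{15}$ and of $S^8$:
\[
g_t(x,y)=(x\cos t-y\sin t,\;x\sin t+y\cos t),\qquad R_z(w,v)=(zw,v).
\]
By the double angle formulas, $g_t$ multiplies the first component of $h$ by $e^{2it}$. It preserves the second component, which is real bilinear and alternating in $x,y$. Hence
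\begin{equation}\label{eq:g}
h\circ g_t=R_{e^{2it}}\circ h,\qquad g_0=\Id,\qquad g_\pi=-\Id.
\end{equation}

We choose a base point $*\in S^8$ with $w=0$, so that it is fixed by every $R_z$. Stereographic projection from $*$ gives
\begin{equation}\label{eq:smash}
S^8=(\CC\times\RR^6)\cup\{*\}=\widehat\CC\wedge S^6,
\end{equation}
where $\widehat\CC=\CC\cup\{\infty\}$ is based at $\infty$. Here $R_z$ acts as multiplication by $z$ on $\widehat\CC$, and trivially on $S^6$.

All cohomology has coefficients in $\ZZ_2$. We use the following standard properties of the Steenrod squares $\Sq^k\colon H^n\to H^{n+k}$ (see~\cite[Section~4.L]{Hatcher}). They are natural homomorphisms and commute with the suspension $\Sigma$. On a class $u$ of degree $n$ one has $\Sq^nu=u^2$, and $\Sq^ku=0$ for $k>n$. Finally, they satisfy the Adem relations
\[
\Sq^a\Sq^b=\sum_c\binom{b-c-1}{a-2c}\Sq^{a+b-c}\Sq^c\qquad(0<a<2b).
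\]
We need only the case $a=4$, $b=6$. The coefficients for $c=0,1,2$ are $5,6,1$, so that
\begin{equation}\label{eq:adem}
\Sq^8\Sq^2=\Sq^{10}+\Sq^4\Sq^6.
\end{equation}

The \emph{Cayley plane} is the complex $P=S^8\cup_hD^{16}$. It is a closed manifold, being the unit disc bundle of the octonionic lines with its boundary $S^{15}$ capped by a ball. By Poincar\'e duality, the generator of the middle cohomology has non-zero square both in $\CP{2}$ and in $P$. In other words,
\begin{equation}\label{eq:planes}
\Sq^2\neq0\ \text{ on }H^2(\CP{2}),\qquad\Sq^8\neq0\ \text{ on }H^8(P).
\end{equation}

\section{The quaternionic Hopf fibration}\label{sec:quat}

The associative case is not needed for the proof, but it shows what to look for. Formula~\eqref{eq:g} holds for $S^7\to S^4$ as well: a full turn of the base lifts to a path $g_t$ ending at $-\Id$. The vertical field $p\mapsto pi$ on $S^7\subset\HH^2$ gives a second path $p\mapsto pe^{it}$ from $\Id$ to $-\Id$, and this one does not move the base. The composite
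\[
p\longmapsto g_t(pe^{it}),\qquad 0\le t\le\pi,
\]
is therefore a \emph{closed} path of maps covering the full turn. We now show that a nowhere zero vertical field on $S^{15}$ would produce a closed path of the same kind, and that none exists.

\section{Steenrod squares and the octonionic Hopf fibration}\label{sec:oct}

\begin{proof}[Proof of Theorem A]
Suppose that $X$ is a nowhere zero vertical field, and normalize it to have length one.

\smallskip
\emph{Step 1: a loop of self-maps of $P$.}
The vector $X(p)$ is orthogonal to $p$ and lies in the octonionic line through $p$. Thus
\[
H_t(p)=p\cos t+X(p)\sin t
\]
defines maps $S^{15}\to S^{15}$ with
\begin{equation}\label{eq:H}
h\circ H_t=h,\qquad H_0=\Id,\qquad H_\pi=-\Id.
\end{equation}
For $z=e^{2it}$ with $0\le t\le\pi$, put $F_z=g_t\circ H_t$. By~\eqref{eq:g} and~\eqref{eq:H}, both $t=0$ and $t=\pi$ give the identity, so $F_z(p)$ is well defined and continuous on $S^1\times S^{15}$. The same formulas give
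\[
h\circ F_z=R_z\circ h.
\]
Therefore the map $R_z$ on $S^8$ and the map $rp\mapsto rF_z(p)$ on $D^{16}$ fit together. They define maps $f_z\colon P\to P$, jointly continuous in $z\in S^1$ and the point of $P$, with $f_z|_{S^8}=R_z$. In particular $f_z(*)=*$.

\smallskip
\emph{Step 2: a complex with five cells.}
Let $D^2\subset\CC$ be the closed unit disc. Form $Y$ by attaching $D^2\times P$ to $P$ through
\begin{equation}\label{eq:glue}
(z,q)\sim f_z(q)\quad\text{for }|z|=1,\qquad\qquad(z,*)\sim *\quad\text{for all }z\in D^2.
\end{equation}
The cells of $Y$ are the cells $*,e^8,e^{16}$ of $P$, together with the products of the open disc with $e^8$ and with $e^{16}$. The first product is attached to $S^8$, because $f_z(S^8)=S^8$. So $Y$ is a CW complex with one cell in each of the dimensions
\[
0,\quad 8,\quad 10,\quad 16,\quad 18.
\]
As these are all even, $H^k(Y)$ is $\ZZ_2$ in these dimensions, with generator $y_k$, and is zero otherwise.

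Collapsing $P\subset Y$ gives $Y/P=(D^2/S^1)\wedge P=\Sigma^2P$, and the quotient map induces isomorphisms on $H^{10}$ and $H^{18}$. By~\eqref{eq:planes},
\begin{equation}\label{eq:sq8}
\Sq^8y_{10}=y_{18}.
\end{equation}

The $10$-skeleton of $Y$ results from the gluing~\eqref{eq:glue} with $S^8$ and $R_z$ in place of $P$ and $f_z$. By~\eqref{eq:smash} it equals $A\wedge S^6$, where $A$ results from the same gluing for $\widehat\CC$ and $w\mapsto zw$. Now $A$ is $\CP{2}$. Indeed, map $\widehat\CC$ and $D^2\times\widehat\CC$ to $\CP{2}$ by
\[
w\longmapsto[1:0:w],\qquad\qquad(z,w)\longmapsto\bigl[\bar z:\sqrt{1-|z|^2}:w\bigr],
\]
sending $w=\infty$ to $[0:0:1]$. These maps respect the gluing, since $[\bar z:0:w]=[1:0:zw]$ for $|z|=1$. The first is a bijection onto a projective line, and the second takes $\{|z|<1\}\times\CC$ bijectively onto the complement of that line. We obtain a continuous bijection from the compact space $A$ to $\CP{2}$, hence a homeomorphism.

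Thus the $10$-skeleton is $\Sigma^6\CP{2}$, and its inclusion in $Y$ induces isomorphisms on $H^8$ and $H^{10}$. By~\eqref{eq:planes},
\begin{equation}\label{eq:sq2}
\Sq^2y_8=y_{10}.
\end{equation}

\smallskip
\emph{Step 3: the contradiction.}
Combining~\eqref{eq:sq8}, \eqref{eq:sq2} and~\eqref{eq:adem}, we find
\[
y_{18}=\Sq^8\Sq^2y_8=\Sq^{10}y_8+\Sq^4\Sq^6y_8.
\]
But $\Sq^{10}y_8=0$ because $10>8$, and $\Sq^6y_8$ lies in $H^{14}(Y)=0$. So the generator $y_{18}$ is zero, which is absurd.
\end{proof}

As in~\cite{OPPV}, one recovers the smooth case of the result of~\cite{LV}:

\begin{co}
There is no smooth fibration of $S^{15}$ by circles each of which lies in a fiber of $h$.
\end{co}

\begin{proof}
The tangent lines to the circles would form a real line bundle on the simply connected space $S^{15}$. Such a bundle is trivial, and a nowhere zero section of it contradicts Theorem~A.
\end{proof}

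\begin{re}
The field $X$ entered the proof only through~\eqref{eq:H}. So the argument also shows that the antipodal map of $S^{15}$ is not homotopic to the identity through maps sending each fiber of $h$ to itself.
\end{re}

\begin{re}
Steps 1 and 2 apply equally to the closed path of Section~\ref{sec:quat}. They give a complex with cells in dimensions $0,4,6,8,10$, on which $\Sq^4\Sq^2\neq0$. No contradiction arises, since $\Sq^4\Sq^2$ occurs in none of the Adem relations of degree $6$. It is relation~\eqref{eq:adem} that separates the octonionic case from the quaternionic one.
\end{re}

\end{document}
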